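\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{\sc The exact threshold for low-rank recovery\\ from random rank-one measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

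\begin{document}
\maketitle

\begin{abstract}
We determine how many Gaussian rank-one measurements $X\mapsto a^*Xa$, $a\in\C^M$, are needed to tell apart all positive semidefinite matrices of rank at most $r$. A dimension count shows that $4r(M-r)$ of them suffice almost surely. With one measurement fewer, the question becomes whether a square system of random equations has a real solution. For $r=1$, the case of phase retrieval, Vinzant conjectured that injectivity then has vanishing probability, and Li (2026) proved the bound $O(1/M)$.

We show that for every fixed rank this probability is exponentially small in $M$. The threshold is therefore exactly $4r(M-r)$ in every rank, and for phase retrieval the polynomial bound is replaced by an exponential one. The proof adapts the cancellation of the second Wiener chaos that Maffucci and Rossi used for nodal intersections against static surfaces. We weight the zero set so that its fluctuations begin at the fourth chaos, and then impose the equations one at a time. The other ingredients are a determinantal bound for the two-point function and a dimension-free small ball estimate.
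\end{abstract}

\section{Introduction}

For integers $r\ge1$ and $M\ge 2r$, let $\mathcal P_r$ be the set of positive semidefinite Hermitian $M\times M$ matrices of rank at most $r$. A family $A=(a_1,\dots,a_N)$ of vectors in $\C^M$ defines the \textbf{rank-one measurements}
\[
\Phi_A(X):=(a_1^*Xa_1,\dots,a_N^*Xa_N)\in\R^N .
\]
When $X=xx^*$ these are the intensities $|a_i^*x|^2$, and recovering $X$ from them is the problem of phase retrieval. For general $r$ it is the problem of reconstructing a quantum state of bounded rank.

\subsection{Injective measurements}

\begin{definition}
The family $A$ is \textbf{$r$-injective} if $\Phi_A$ is injective on $\mathcal P_r$.
\end{definition}

Equivalently, the kernel of $\Phi_A$ contains no non-zero Hermitian matrix with at most $r$ positive and at most $r$ negative eigenvalues. By compactness this is an open condition on $A$. The matrices in question form a semialgebraic cone of dimension
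\[
N_*=N_*(r,M):=4r(M-r).
\]
The pairs $(X,A)$, with $X$ a matrix of norm one in this cone and $\Phi_A(X)=0$, form a set of dimension at most $N_*-1+N(2M-1)$. For $N\ge N_*$ this is less than $2MN$, so almost every family is $r$-injective. This is the theorem of Conca, Edidin, Hering and Vinzant \cite{CEHV} for $r=1$; for general $r$ see Kech and Wolf \cite{KW}.

For $N=N_*-1$ there are as many equations as unknowns, up to scaling. Complex solutions always exist, but only real (that is, Hermitian) solutions of the right signature obstruct injectivity. Counting dimensions does not decide whether there are any.

\subsection{Random measurements}

Let $\gamma_d$ be the standard Gaussian measure on $\C^d$, with density $\pi^{-d}e^{-|z|^2}$. From now on $a_1,a_2,\dots$ are independent with law $\gamma_M$, and
\[
p_r(M,N):=\PP\big((a_1,\dots,a_N)\text{ is $r$-injective}\big).
\]
This is non-decreasing in $N$ and equals $1$ for $N\ge N_*$. The problem is whether $N_*$ is the true threshold, that is, whether $p_r(M,N_*-1)\to0$ as $M\to\infty$, and if so how fast.

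\subsubsection{Prior work}

Consider first $r=1$, where $N_*=4M-4$. Bandeira, Cahill, Mixon and Nelson \cite{BCMN} conjectured that no smaller family is injective. This holds when $M-1$ is a power of two \cite{CEHV}, and non-embedding theorems show that $4M-O(\log M)$ vectors are always necessary \cite{HMW}. However, Vinzant \cite{Vin} found an injective family of $11$ vectors in $\C^4$, so that $p_1(4,11)>0$; see also \cite{HK,Kim}. She then conjectured that $p_1(M,4M-5)$ is always less than one and tends to zero \cite[Conjecture 19]{BDL}. Both assertions were recently proved by Li \cite{Li}, who obtained
\begin{equation}\label{Li}
p_1(M,4M-5)=O(1/M).
\end{equation}

In higher rank, topological lower bounds on the number of measurements are given in \cite{HMW,KVW}. For unstructured measurements of square matrices, Eldar, Needell and Plan \cite{ENP} proved that $4r(M-r)$ suffice. Xu \cite{Xu} showed that this number is necessary over $\C$, but not always over $\R$. For $r\ge2$ we know of no earlier proof that $p_r(M,N_*-1)\to0$, and for $r=1$ we know of no better rate than \eqref{Li}.

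\subsection{Statement of the main results}

Our main theorem identifies the threshold in every fixed rank.

\begin{theorem}\label{main}
For every $r\ge1$ there exist $c>0$ and $M_0$ such that, for all $M\ge M_0$ and all $N<4r(M-r)$,
\[
p_r(M,N)\le e^{-cM}.
\]
In particular, $4M-5$ Gaussian vectors allow phase retrieval in $\C^M$ only with exponentially small probability.
\end{theorem}

The exponential rate survives a union bound over exponentially many families. Hence the threshold cannot be beaten by selecting the measurements from a somewhat larger random pool.

\begin{corollary}\label{cor_sub}
For every $r\ge1$ there exist $\delta,c>0$ such that the following holds for large $M$ with probability at least $1-e^{-cM}$. A subfamily of $(a_i)_{i\le N_*+\delta M}$ is $r$-injective if and only if it has at least $N_*$ elements.
\end{corollary}

Let $N\ge M$ and let $v_1^*,\dots,v_N^*$ be the rows of a Haar distributed isometry $\C^M\to\C^N$. Then $\sum_i v_iv_i^*=I$, so that $(v_iv_i^*)_{i\le N}$ is a random quantum measurement with $N$ outcomes.

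\begin{corollary}\label{cor_povm}
With $c$ and $M_0$ as in Theorem \ref{main} and $M\ge M_0$, the probability that this measurement distinguishes all density matrices of rank at most $r$ equals $1$ if $N\ge4r(M-r)$, and is at most $e^{-cM}$ otherwise.
\end{corollary}

\begin{conventions}\rm
The rank $r$ is fixed and $n:=2r$. Constants, including those implied by $\ll$, depend only on $r$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_2$ for the Gaussian $L^2$ norm. Polynomials and Wiener chaoses on $\C^d$ are those of $\R^{2d}$, and $f[j]$ is the projection of $f$ onto the $j$-th chaos \cite[\S2]{NP}.
\end{conventions}

\subsection{Future directions}

We prove no lower bound to match Theorem \ref{main}. None can hold for all $M$, since $p_1(M,4M-5)=0$ when $M-1$ is a power of two, and the decay may well be faster than exponential. We also do not treat ranks that grow with $M$.

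\section{Outline of the paper}

\subsection{On the proofs of the main results}

Let $\V:=\{U\in\C^{M\times n}:U^*U=I_n\}$, with its invariant probability measure $dU$, and put
\[
S:=\begin{pmatrix}I_r&0\\0&-I_r\end{pmatrix},\qquad q(\xi):=\xi^*S\xi\quad(\xi\in\C^n).
\]
A common zero of the random fields $U\mapsto q(U^*a_i)$ gives the matrix $USU^*$ in the kernel of $\Phi_A$. We measure the intersection of the first $k$ nodal sets by
\begin{equation}\label{defL}
\cL_k:=\int_\V\prod_{i=1}^k\phi_\eps(U^*a_i)\,dU,\qquad \cL_0=1,
\end{equation}
where $\phi_\eps$ is a weighted version of $\delta_0(q)$, smoothed at an exponentially small scale $\eps$. No Jacobian appears in \eqref{defL}, so $\cL_k$ is a smoothed Leray measure (cf.\ \cite{ORW}).

The choice of weight comes from the work of Maffucci and Rossi \cite{MR} on nodal intersections of arithmetic random waves; see \cite{RW,MPRW} for earlier instances of the same cancellation. For the surfaces they call \emph{static}, the main part of the second chaotic component vanishes. Along well separated eigenvalues the fourth component then takes over, and the variance drops in order. In our problem the weight on the zero set is at our disposal, and we choose it to produce this cancellation exactly.

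The cancellation is used as follows. Suppose that two independent points of the $k$-th intersection almost always satisfy $\|U^*V\|\le\eta$. Then $\cL_{k+1}/\cL_k$ has conditional variance $O(\eta^4)$, where a general weight would give $O(\eta^2)$. With a small ball estimate (\S\ref{sec_one}), this shows that $\log\cL_k$ loses only $O(\eta^3)$ per equation. On the other hand, a two-point estimate (\S\ref{sec_two}) shows that the assumption on $\|U^*V\|$ persists until $\log\cL_k$ has lost a multiple of $\eta^2M$. For small $\eta$ this is exponentially unlikely (\S\ref{sec_tail}). Finally, in \S\ref{sec_exact} we correct an approximate zero to an exact one.

The use of an integral of the form \eqref{defL} as the density of a planted law, followed by a quantitative implicit function argument, is the scheme of Li \cite{Li} for $r=1$, and \S\ref{sec_exact} extends his argument to every rank. Li removes the quadratic term by comparison with a Gaussian reference law, and concludes with a single $L^2$ estimate. Adding constraints one at a time is a method from the theory of perceptron models \cite{Tal,PX,NS}, and Lemma \ref{lem_steer} is in the spirit of the lower tail estimates of Nakajima and Sun \cite{NS}. The additional difficulty here is that each constraint has exponentially small width, while the loss it causes must be a small constant.

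\subsection{A static measure on the cone}

Write the points of the cone $\Sigma:=\{q=0\}\subset\C^n$ as $\xi=\sqrt{R/2}\,(\omega_+,\omega_-)$, where $R=|\xi|^2$ and $\omega_\pm$ are unit vectors of $\C^r$. The measure $\delta_0(q(\xi))\,d\xi$ is a constant multiple of
\[
\Lambda(d\xi):=\frac{R^{n-2}}{(n-2)!}\,dR\,d\omega_+\,d\omega_-,
\]
where $d\omega_\pm$ are the uniform probability measures. Note that $\int e^{-|\xi|^2}d\Lambda=1$.

\begin{definition}
A probability measure on $\Sigma$ is \textbf{static} if its moments of order at most three agree with those of $\gamma_n$.
\end{definition}

We work with the probability measure
\begin{equation}\label{defmu}
\mu(d\xi):=\begin{cases}|\xi|^2e^{-|\xi|^2}\Lambda(d\xi),&n=2,\\[3pt]
(1-\frac1n)^{n-1}e^{-(1-\frac1n)|\xi|^2}\Lambda(d\xi),&n\ge4.\end{cases}
\end{equation}
In both cases $R$ has a Gamma law with mean $n$, so $\int\xi\xi^*\,d\mu=I_n$. Invariance under $\xi\mapsto e^{i\psi}\xi$ shows that $\int\xi\xi^Td\mu$ and all odd moments vanish. Hence $\mu$ is static.

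For $0<\eps<1$ put $\lambda:=1-\eps^2$. Let $\phi_\eps$ be the density, with respect to $\gamma_n$, of $\sqrt\lambda\,\xi+\eps g$, where $\xi\sim\mu$ and $g\sim\gamma_n$ are independent:
\[
\phi_\eps(\zeta)=\eps^{-2n}e^{|\zeta|^2}\int e^{-|\zeta-\sqrt\lambda\xi|^2/\eps^2}\mu(d\xi).
\]
Since $\mu(|\xi|\le\eps)\gg\eps^{2n}$, restricting the integral to this ball gives
\begin{equation}\label{philow}
\phi_\eps(\zeta)\gg e^{-2|\zeta|^2/\eps^2}.
\end{equation}

\subsection{The two-point function}

For $C\in\C^{n\times n}$ with $\|C\|<1$, set
\[
\Gamma:=\begin{pmatrix}I&C\\C^*&I\end{pmatrix},\qquad D=D(C):=\det\Gamma=\det(I-C^*C).
\]
The centered complex Gaussian law with covariance $\Gamma$ has density
\begin{equation}\label{defK}
\cK_C(\xi,\xi')=D^{-1}\exp\big(|\mathbf z|^2-\mathbf z^*\Gamma^{-1}\mathbf z\big),\qquad\mathbf z=(\xi,\xi'),
\end{equation}
with respect to $\gamma_n\otimes\gamma_n$. The \textbf{two-point function} is
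\[
\rho(C):=\iint\cK_C(\xi,\xi')\,\mu(d\xi)\,\mu(d\xi').
\]
For $a\sim\gamma_M$ and $U,V\in\V$ we have
\begin{equation}\label{twopoint}
\E\big[\phi_\eps(U^*a)\phi_\eps(V^*a)\big]=\rho(\lambda U^*V).
\end{equation}
Indeed, $\phi_\eps(\zeta)=\int\cK_{\sqrt\lambda I}(\xi,\zeta)\,\mu(d\xi)$. Moreover $\E[\cK_{\sqrt\lambda I}(\xi,U^*a)\cK_{\sqrt\lambda I}(\xi',V^*a)]$ and $\cK_{\lambda U^*V}(\xi,\xi')$ coincide, because both are the continuous density of $(\sqrt\lambda U^*a+\eps g,\sqrt\lambda V^*a+\eps g')$ for independent $g,g'\sim\gamma_n$. Now integrate against $\mu\otimes\mu$.

\begin{proposition}[The two-point bound]\label{prop_rho}
Let $c_0:=1/(40n^2)$. For all $\|C\|<1$,
\[
\rho(C)\le D(C)^{-1/(2n)}\,e^{-c_0\|C\|^2}.
\]
\end{proposition}

The proof occupies \S\ref{sec_two}. The exponent $1/(2n)$ is the critical one: there are about $2nM$ equations, and the density of $U^*V$ behaves like $D^M$.

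\subsection{Chaos expansion}

\begin{definition}
A probability measure $\nu$ on $\V$ is \textbf{$(\eta,\beta)$-separated} if
\[
(\nu\otimes\nu)\{(U,V):\|U^*V\|>\eta\}\le\beta.
\]
\end{definition}

The effect of one further equation on such a measure is described by the random variable
\begin{equation}\label{defY}
Y=Y_\nu(a):=\int_\V\phi_\eps(U^*a)\,\nu(dU),\qquad a\sim\gamma_M.
\end{equation}

\begin{lemma}\label{lem_chaos}
Let $\nu$ be $(\eta,\beta)$-separated. Then $Y=1+\sum_{j\ge4}Y[j]$ in $L^2$, and
\[
\|Y[j]\|_2^2\le(2\eta)^j+\beta w_j,\qquad\text{where } w_j\ge0,\quad\sum_jw_j\le1/\eps.
\]
\end{lemma}

\begin{proof}
Put $w_j:=\|\phi_\eps[j]\|_2^2$. By \eqref{twopoint} and Proposition \ref{prop_rho},
\begin{equation}\label{L2}
\sum_jw_j=\rho(\lambda I)\le(1-\lambda^2)^{-1/2}\le1/\eps.
\end{equation}
If $H$ belongs to the $j$-th chaos of $\gamma_n$, Mehler's formula gives $\int H\phi_\eps\,d\gamma_n=\lambda^{j/2}\int H\,d\mu$. Thus $\phi_\eps[j]=\lambda^{j/2}h_j$ with $h_j$ independent of $\eps$. We have $h_0=1$, and $h_1=h_2=h_3=0$ because $\mu$ is static. Taking $\lambda=1/2$ in \eqref{L2} gives $\sum_{j\ge1}2^{-j}\|h_j\|_2^2\le1$. Hence $w_j\le2^j$ for every $\eps$.

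Next, $Y[j]=\int\phi_\eps[j](U^*a)\,\nu(dU)$. Identify $\phi_\eps[j]$ with a symmetric $j$-tensor, on which $U^*V$ acts through its $j$-th tensor power. This gives
\[
\big|\E\big[\phi_\eps[j](U^*a)\,\phi_\eps[j](V^*a)\big]\big|\le\|U^*V\|^jw_j.
\]
Integrating against $\nu\otimes\nu$ yields $\|Y[j]\|_2^2\le(\eta^j+\beta)w_j$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}

By monotonicity we may take $N=N_*-1=2nM-n^2-1$. Let $\cI$ be the event that $(a_1,\dots,a_N)$ is $r$-injective. The first proposition says that $\cL_N$, whose mean is one, is rarely very small.

\begin{proposition}\label{prop_tail}
There exist $\kappa\in(0,1]$ and $c>0$ such that, for $\eps=e^{-\kappa M}$ and all large $M$,
\[
\PP\big(\cL_N<\eps^{1/400}\big)\le e^{-cM}.
\]
\end{proposition}

The second says that injective families carry very little of this mean.

\begin{proposition}\label{prop_exact}
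Fix $\kappa\in(0,1]$ and let $\eps=e^{-\kappa M}$. For all large $M$,
\[
\E[\cL_N\mathbf 1_\cI]\le\eps^{1/200}.
\]
\end{proposition}

These are proved in \S\ref{sec_tail} and \S\ref{sec_exact} respectively.

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{prop_tail} and \ref{prop_exact}]
Take $\kappa$ from Proposition \ref{prop_tail}. For large $M$,
\[
\PP(\cI)\le\PP\big(\cL_N<\eps^{1/400}\big)+\eps^{-1/400}\,\E[\cL_N\mathbf 1_\cI]\le e^{-cM}+e^{-\kappa M/400}.
\]
The theorem follows after decreasing $c$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor_sub}]
Almost surely every subfamily with at least $N_*$ elements is $r$-injective. If a smaller one is $r$-injective, then so is one with exactly $N_*-1$ elements. The number of these is $\binom{N_*+\lfloor\delta M\rfloor}{\lfloor\delta M\rfloor+1}$. With $c$ from Theorem \ref{main}, this is at most $e^{cM/2}$ for small $\delta$ and large $M$. A union bound concludes the proof.
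\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_povm}]
We may take $v_i=W^{-1/2}a_i$ with $W=\sum_{i\le N}a_ia_i^*$. The map $X\mapsto W^{-1/2}XW^{-1/2}$ is a bijection of $\mathcal P_r$, so $(v_i)$ is $r$-injective exactly when $(a_i)$ is. Since $\sum_iv_i^*Xv_i=\tr X$, two distinct elements of $\mathcal P_r$ with equal measurements have the same positive trace. They can therefore be rescaled to density matrices.
\end{proof}

\section{The two-point function: proof of Proposition \ref{prop_rho}}\label{sec_two}

\subsection{Rank at least two}

Let $n\ge4$ and $m_n:=\int_\R(1+s^2)^{-n/2}ds$. We start with Gaussian integrals over the cone.

\begin{lemma}\label{lem_cone}
Let $E$ and $G$ be positive definite $n\times n$ matrices, let $b\in\C^n$, and put $T:=E^{1/2}SE^{1/2}$ and $v:=E^{1/2}Sb$. Then
\begin{align}
\int e^{-(\xi-b)^*E^{-1}(\xi-b)}\Lambda(d\xi)&\le\frac{\det E}{m_n}\int_\R\frac{\exp\big(-s^2v^*(I+s^2T^2)^{-1}v\big)}{\det(I+s^2T^2)^{1/2}}\,ds,\label{cone1}\\
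\int e^{-\xi^*G\xi}\Lambda(d\xi)&\le(\det G)^{-1+1/n}.\label{cone2}
\end{align}
\end{lemma}

\begin{proof}
Let $f$ be the integrand on the left of \eqref{cone1}. The substitution $\xi=b+E^{1/2}g$ gives
\[
\widehat f(s):=\pi^{-n}\int_{\C^n}f(\xi)e^{isq(\xi)}d\xi=\frac{\det E}{\det(I-isT)}\exp\big(isq(b)-s^2v^*(I-isT)^{-1}v\big),
\]
which is integrable in $s$. Polar coordinates in each copy of $\C^r$ show that the image of $f\,d\xi$ under $q$ has a continuous density, whose value at $0$ is a fixed multiple of $\int f\,d\Lambda$. By Fourier inversion $\int f\,d\Lambda=m_n^{-1}\int\widehat f(s)\,ds$, the constant being determined by the case $f=e^{-|\xi|^2}$. Taking absolute values proves \eqref{cone1}.

Now take $b=0$ and $E=G^{-1}$, and let $t_j$ be the eigenvalues of $T$. Then $\prod_j|t_j|=\det E$, and H\"older's inequality gives
\[
\int_\R\prod_j(1+s^2t_j^2)^{-1/2}ds\le\prod_j(m_n/|t_j|)^{1/n}=m_n(\det E)^{-1/n}.
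\]
This proves \eqref{cone2}.
\end{proof}

We also need Fiedler's inequality \cite{Fie}, in the following form. If $X,X'$ are positive definite with eigenvalues $x_1\ge\dots\ge x_n$ and $x'_1\ge\dots\ge x'_n$, then
\begin{equation}\label{fiedler}
\prod_j(1+x_jx'_{n+1-j})\le\det(I+XX')\le\prod_j(1+x_jx'_j).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_rho} for $n\ge4$]
Put $t:=1/n$. Since $\Gamma<2I$, the matrix $\Gamma^{-1}-tI$ is positive definite. By \eqref{defmu} and \eqref{defK},
\begin{equation}\label{rhoJ}
\rho(C)=(1-t)^{2n-2}D^{-1}\mathcal J,\qquad\mathcal J:=\iint e^{-\mathbf z^*(\Gamma^{-1}-tI)\mathbf z}\,\Lambda(d\xi)\Lambda(d\xi').
\end{equation}
Write
\[
(\Gamma^{-1}-tI)^{-1}=\begin{pmatrix}F&B\\B^*&F'\end{pmatrix},\qquad E:=F'-B^*F^{-1}B.
\]
Let $x_j$ be the eigenvalues of $C^*C$, and put $e_j:=1-x_j$ and $z_j:=(1-t)^2-t^2x_j$. In singular bases of $C$ the block matrix above is the direct sum of the matrices
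\[
\frac1{z_j}\begin{pmatrix}1-te_j&\sqrt{x_j}\\\sqrt{x_j}&1-te_j\end{pmatrix},
\]
whose determinants are $e_j/z_j$. Hence $F$ and $F'$ have eigenvalues $v_j$, and $E$ has eigenvalues $u_j$, where
\begin{equation}\label{uv}
v_j=\frac{1-te_j}{z_j},\qquad u_j=\frac{e_j}{1-te_j},\qquad\frac{u_j}{v_j}=1-\frac{x_j}{(1-te_j)^2}\le1-x_j.
\end{equation}
Observe that $v_j$ increases and $u_j$ decreases with $x_j$.

The quadratic form in \eqref{rhoJ} equals $\xi^*F^{-1}\xi+(\xi'-b)^*E^{-1}(\xi'-b)$ with $b=B^*F^{-1}\xi$. We integrate in $\xi'$ by \eqref{cone1}. For each $s$ we then integrate in $\xi$ by \eqref{cone2}, with
\[
G=F^{-1}+s^2F^{-1}BSE^{1/2}(I+s^2T^2)^{-1}E^{1/2}SB^*F^{-1}.
\]
Using $\det(I+XX')=\det(I+X'X)$, $T^2=E^{1/2}SESE^{1/2}$ and $E+B^*F^{-1}B=F'$, we find
\[
\det G=\frac{\det(I+s^2E\,SF'S)}{\det F\,\det(I+s^2E\,SES)}.
\]
Therefore
\[
\mathcal J\le\frac{\det E\,(\det F)^{1-1/n}}{m_n}\int_\R\frac{\det(I+s^2E\,SES)^{1/2-1/n}}{\det(I+s^2E\,SF'S)^{1-1/n}}\,ds.
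\]
By \eqref{fiedler}, the determinant in the numerator is at most $\prod_j(1+s^2u_j^2)$. As $(u_j)$ and $(v_j)$ are oppositely ordered, the one in the denominator is at least $\prod_j(1+s^2u_jv_j)$. H\"older's inequality now separates the singular values:
\[
\mathcal J^n\le\prod_ju_j^nv_j^{n-1}\mathcal J_j,\qquad\mathcal J_j:=\frac1{m_n}\int_\R\frac{(1+s^2u_j^2)^{n/2-1}}{(1+s^2u_jv_j)^{n-1}}\,ds.
\]
Substitute $w=s\sqrt{u_jv_j}$. By \eqref{uv}, the inequality $n/2-1\ge1$ and the identity $m_n-m_{n+2}=m_n/n$,
\[
\sqrt{u_jv_j}\,\mathcal J_j\le\frac1{m_n}\int_\R\Big(1-\frac{x_jw^2}{1+w^2}\Big)^{n/2-1}\frac{dw}{(1+w^2)^{n/2}}\le1-\frac{x_j}n.
\]
With $\tau:=1/(n-1)$ we have $z_j=(1-t)^2(1-\tau^2x_j)$ and $1-te_j=(1-t)(1+\tau x_j)$. Inserting these into \eqref{rhoJ}, the powers of $1-t$ cancel and we obtain
\[
\rho(C)^n\le\prod_je_j^{-1/2}\,\frac{1-x_j/n}{(1+\tau x_j)(1-\tau^2x_j)^{n-3/2}}.
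\]
By Bernoulli's inequality, $(1-\tau^2x_j)^{n-3/2}\ge(1-\tau^2x_j)^{n-1}\ge1-\tau x_j$. Since $\tau^2\le1/(2n)$ for $n\ge4$, the denominator is at least $1-x_j/(2n)$. Each fraction is therefore at most $1-x_j/(2n)$, and so $\rho(C)\le D^{-1/(2n)}e^{-\|C\|^2/(2n^2)}$.
\end{proof}

\subsection{Rank one}

For $n=2$ the exponential weight would require $t=1/2$, and its two-point function is too singular. This is why \eqref{defmu} has two cases.

Below, $\omega,\omega'$ are independent uniform unit vectors of $\R^2$, and real parts of matrices are taken entrywise. We use two elementary facts about a positive definite Hermitian $2\times2$ matrix $G$ with real part $G_0$.
\begin{itemize}
\item[(a)] The matrix $G_0^{-1}G$ has trace $2$, so its eigenvalues are $1\pm\tau$ for some $\tau\in[0,1)$. In particular $\det G=(1-\tau^2)\det G_0$.
\item[(b)] The map $\omega\mapsto G_0^{1/2}\omega/|G_0^{1/2}\omega|$ of the circle has Jacobian $\sqrt{\det G_0}/(\omega^TG\omega)$.
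\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop_rho} for $n=2$]
We use the orthonormal basis $(1,1)/\sqrt2$, $(i,-i)/\sqrt2$ of $\C^2$; this changes neither $D$ nor $\|C\|$. In this basis $\mu$ is the law of $\sqrt R\,e^{i\psi}\omega$, where $R$ has density $Re^{-R}$ and $\psi$ is a uniform phase. Write
\[
\Gamma^{-1}=\begin{pmatrix}P&-Q\\-Q^*&P'\end{pmatrix},\qquad\text{so that}\quad\det P=\det P'=\frac1D,\quad P-QP'^{-1}Q^*=I.
\]
By (a), the numbers $\chi:=D\det\re P$ and $\chi':=D\det\re P'$ are at least $1$. Put
\[
p:=\omega^TP\omega,\qquad p':=\omega'^TP'\omega',\qquad z:=\frac{|\omega^TQ\omega'|^2}{pp'}<1,\qquad\Delta:=pp'(1-z).
\]
Expanding the cross term of \eqref{defK} and integrating over phases and radii gives
\[
\rho(C)=\frac1D\,\E_{\omega,\omega'}\sum_{k\ge0}\frac{(k+1)^2z^k}{(pp')^2}=\frac1D\,\E_{\omega,\omega'}\frac{(1+z)yy'}{\Delta},\qquad y:=\frac{p'}\Delta,\quad y':=\frac p\Delta.
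\]
By Cauchy--Schwarz, $\rho(C)^2\le\rho_1\rho_2$, where $\rho_1$ and $\rho_2$ are obtained on replacing $yy'$ by $y^2$ and by $y'^2$.

\emph{The average over $\omega'$.} Fix $\omega$ and let $h:=1/p\in(0,1]$ and $x:=1-h$. Then $(1+z)y^2=2y^2-hy$, and $\Delta=\omega'^TG\omega'$ with $G:=pP'-Q^*\omega\omega^TQ$. Since $\omega^TQP'^{-1}Q^*\omega=p-1$, the matrix $G$ is positive definite and $G^{-1}P'$ has eigenvalues $1$ and $h$. In particular $\det G=1/(Dh)$.

Let $G_0$ and $\tau$ be as in (a), and let $b_1\ge b_2$ be the eigenvalues of $G_0^{-1}\re P'$. We have
\begin{equation}\label{b12}
h\le b_2\le b_1\le1,\qquad b_1b_2=\chi'h(1-\tau^2),\qquad b_1+b_2\le1+h+x\tau.
\end{equation}
The first relation follows from $hG\le P'\le G$, and the second by taking determinants. For the third, $b_1+b_2=\tr(G_0^{-1}P')$ is the trace of the product of the Hermitian matrices $G^{1/2}G_0^{-1}G^{1/2}$ and $G^{-1/2}P'G^{-1/2}$, so it is at most $(1+\tau)+(1-\tau)h$.

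After the change of variables (b) and a rotation, $y=b_1\cos^2\theta+b_2\sin^2\theta$. Therefore
\begin{equation}\label{inner}
\E_{\omega'}\frac{2y^2-hy}\Delta=\sqrt{Dh(1-\tau^2)}\;\Psi,\qquad\Psi:=\frac{(b_1+b_2)(b_1+b_2-h)}2+\frac{(b_1-b_2)^2}4.
\end{equation}

\emph{A scalar inequality.} We claim that
\begin{equation}\label{claim}
\sqrt{1-\tau^2}\;\Psi\le\chi'^{1/4}e^{-x/70}.
\end{equation}
If $b_1+b_2\le1+h$, then $\Psi\le1-x/2+x^2/4\le1-x/4$, which suffices.

Otherwise $b_1+b_2=1+h+xt$ with $0<t\le\tau$. Let $u:=x(1-t)\in[0,1]$, so that $b_1+b_2=2-u$. As $b_1\le1$, we have $b_1-b_2\le u$, and hence
\[
\Psi\le(1-u/2)(1+xt)+u^2/4\le(1+xt)(1-u/4).
\]
Moreover $b_1b_2\ge b_1+b_2-1\ge h(1+xt)$, so \eqref{b12} gives $\chi'(1-\tau^2)\ge1+xt$. It follows that
\[
\chi'^{-1/4}\sqrt{1-\tau^2}\;\Psi\le\big[(1-t^2)(1+xt)\big]^{3/4}e^{-u/4}.
\]
The logarithm of the right side is at most
\[
\tfrac34(xt-t^2-xt^3)-\tfrac x4(1-t)\le x\big(t-\tfrac34t^2-\tfrac34t^3-\tfrac14\big)\le x\big(\tfrac{19}{16}t-\tfrac32t^2-\tfrac14\big)\le-\tfrac{23}{1536}\,x,
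\]
where we used $x\le1$ and $t^3\ge t^2-t/4$. As $23/1536>1/70$, this proves \eqref{claim}.

\emph{The average over $\omega$.} By (b), $\E_\omega h=(D/\chi)^{1/2}\le\sqrt D\le1-\|C\|^2/2$. Since $e^{-x/35}\le1-x/40$ on $[0,1]$, we get $\E_\omega e^{-x/35}\le e^{-\|C\|^2/80}$. Now \eqref{inner}, \eqref{claim} and Cauchy--Schwarz give
\[
\rho_1\le D^{-1/2}\chi'^{1/4}(\E_\omega h)^{1/2}\big(\E_\omega e^{-x/35}\big)^{1/2}\le(\chi'/\chi)^{1/4}D^{-1/4}e^{-\|C\|^2/160}.
\]
Replacing $C$ by $C^*$ gives the same bound for $\rho_2$, with $\chi$ and $\chi'$ exchanged. Hence $\rho(C)\le D^{-1/4}e^{-\|C\|^2/160}$.
\end{proof}

\section{Adding one equation: negative moments}\label{sec_one}

In this section we control the lower tail of the variable $Y$ in \eqref{defY}, uniformly in $M$, $\eps$ and $\nu$. Put $\eta_0:=1/160$.

\begin{proposition}\label{prop_one}
There exist $\vartheta\in(0,1)$ and $K>0$, depending only on $r$, with the following property. Let $\eta\le\eta_0$ and $\eps^3\le\eta^4$, and let $\nu$ be $(\eta,\eps^4)$-separated. Then
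\begin{align}
\PP(Y\le y)&\le Ky^\vartheta\qquad\text{for all }y\ge\eps,\label{smallball}\\
\E\big[\max(Y,\eps)^{-\vartheta/8}\big]&\le1+K\eta^3.\label{negmom}
\end{align}
\end{proposition}

We use two dimension-free inequalities for $g\sim\gamma_M$. The first is Gaussian concentration in Maurey's form \cite{Mau}: for a Borel set $\mathcal A$,
\begin{equation}\label{maurey}
\E\exp\big(\dist(g,\mathcal A)^2/2\big)\le1/\gamma_M(\mathcal A).
\end{equation}
(Recall that the real coordinates of $g$ have variance $1/2$.) The second is due to Carbery and Wright \cite[Theorem 8]{CW}: for a non-zero real polynomial $f$ of degree at most $d$ and $u>0$,
\begin{equation}\label{cw}
\PP(|f(g)|\le u)\ll d\,\big(u/\E|f(g)|\big)^{1/d}.
\end{equation}

\subsection{Preliminaries}

We first show that a separated measure gives at least polynomially small mass to those $U$ for which $U^*a$ is close to the origin. One step of the argument combines a second moment bound with concentration, a device going back to Frieze \cite{Fri}.

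\begin{lemma}\label{lem_step}
There is $T_0\ge4$, depending only on $r$, such that the following holds for $T\ge T_0$. Let $\nu'$ be $(\eta_0,e^{-2T^2})$-separated, and let $m:\V\to\C^n$ be measurable with $|m|\le T$ $\nu'$-almost everywhere. Then there is a function $W\ge0$ of $g\sim\gamma_M$ such that $\E e^{W^2/2}\le e^{5\eta_0T^2}$ and, for every $g$,
\[
\nu'\{U:|m(U)+U^*g|\le2+W\}\ge e^{-3T^2}.
\]
\end{lemma}

\begin{proof}
Let $p(U):=\PP(|m(U)+U^*g|\le1)$. If $T_0$ is large, then $p(U)\ge e^{-(T+1)^2}/n!\ge e^{-2T^2}$. The variable
\[
Z(g):=\int p(U)^{-1}\mathbf 1_{\{|m(U)+U^*g|\le1\}}\,\nu'(dU)
\]
has mean one. If $\|C\|\le\eta_0$, then $I-\Gamma^{-1}\le\eta_0I$. So \eqref{defK} gives $\cK_C(\zeta,\zeta')\le2^ne^{4\eta_0T^2}$ whenever $|\zeta|,|\zeta'|\le T+1$. The pairs with $\|U^*V\|>\eta_0$ contribute at most $e^{-2T^2}e^{2T^2}=1$ to $\E Z^2$. Thus $\E Z^2\le2^ne^{4\eta_0T^2}+1$.

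By the Paley--Zygmund inequality, $\mathcal A:=\{Z\ge1/2\}$ has measure at least $e^{-5\eta_0T^2}$ if $T_0$ is large. For $g'\in\mathcal A$,
\[
\nu'\{U:|m(U)+U^*g'|\le1\}\ge\tfrac12e^{-2T^2}\ge e^{-3T^2}.
\]
Take $W:=\dist(g,\mathcal A)$. The first assertion is \eqref{maurey}. For the second, choose $g'\in\mathcal A$ with $|g-g'|\le W+1$ and use $\|U^*\|=1$.
\end{proof}

\begin{lemma}\label{lem_steer}
Let $K_1:=12T_0^2+32$, let $J\ge1$ be an integer, and let $\nu$ be $(\eta_0,e^{-6K_1J})$-separated. For $b\sim\gamma_M$, with probability at least $1-e^{-J}$,
\[
\int\exp\big(-2\cdot4^J|U^*b|^2\big)\,\nu(dU)\ge e^{-4K_1J}.
\]
\end{lemma}

\begin{proof}
Let $\sigma_j:=2^{-j}\sigma_0$, with $\sigma_0\le1$ chosen so that $\sum_{j=0}^J\sigma_j^2=1$. Take independent $g_0,\dots,g_J\sim\gamma_M$ and put $b_j:=\sum_{i<j}\sigma_ig_i$. We may assume that $b=b_{J+1}$.

Starting from $T_0$ and $\V_0:=\V$, we define $W_j\ge0$ for $j=0,\dots,J$ and set
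\[
T_{j+1}:=T_0+2W_j,\qquad\V_{j+1}:=\{U\in\V_j:|U^*b_{j+1}|\le\sigma_{j+1}T_{j+1}\}.
\]
Call step $j$ \emph{active} if $\sum_{i\le j}T_i^2\le K_1J$; this depends only on $g_0,\dots,g_{j-1}$. At an inactive step put $W_j:=0$. At active steps we choose $W_j$ so that
\begin{equation}\label{mass}
\nu(\V_{j+1})\ge e^{-3T_j^2}\nu(\V_j).
\end{equation}
To do so, note that all earlier steps are active as well. By \eqref{mass} for those steps, $\nu':=\nu(\,\cdot\,|\V_j)$ is $(\eta_0,\beta')$-separated with
\[
\beta'=\exp\Big(-6K_1J+6\sum_{i<j}T_i^2\Big)\le e^{-6T_j^2}.
\]
Conditionally on $g_0,\dots,g_{j-1}$, let $W_j$ be given by Lemma \ref{lem_step} with $g=g_j$, $T=T_j$ and $m(U)=U^*b_j/\sigma_j$. Then \eqref{mass} holds, because $\sigma_j(2+W_j)\le\sigma_{j+1}T_{j+1}$.

At every step, active or not, the conditional mean of $\exp(W_j^2/2-5\eta_0T_j^2)$ is at most one. By Markov's inequality, with probability at least $1-e^{-J}$,
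\[
\sum_{j=0}^JW_j^2\le2J+10\eta_0\Theta,\qquad\Theta:=\sum_{j=0}^{J+1}T_j^2.
\]
On this event
\[
\Theta\le2(J+2)T_0^2+8\sum_{j=0}^JW_j^2\le6JT_0^2+16J+\Theta/2,
\]
so $\Theta\le K_1J$ and all steps are active. Hence $\nu(\V_{J+1})\ge e^{-3K_1J}$. On $\V_{J+1}$ we have $2\cdot4^J|U^*b|^2\le T_{J+1}^2/2\le K_1J$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop_one}}

Lemma \ref{lem_steer} bounds a local average of $Y$ from below. The chaos expansion shows that on the same scale $Y$ is very close to a polynomial of bounded degree, to which \eqref{cw} applies.

\begin{proof}[Proof of \eqref{smallball}]
Fix an integer $d\ge8K_1+3$ and put $y_J:=e^{-(4K_1+1)J}$. Let $J\ge1$ be an integer with $y_J\ge\eps$, and let $\sigma:=2^{-J}$. Write $a=\sqrt{1-\sigma^2}\,b+\sigma g$ with $b,g\sim\gamma_M$ independent. The Ornstein--Uhlenbeck semigroup property gives
\[
\E[Y\,|\,b]=\int\phi_{\eps'}(U^*b)\,\nu(dU),\qquad1-\eps'^2=(1-\eps^2)(1-\sigma^2).
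\]
We have $\eps'\ge\sigma$ and $\eps^4\le y_J^4\le e^{-6K_1J}$. By \eqref{philow} and Lemma \ref{lem_steer}, with probability at least $1-e^{-J}$,
\begin{equation}\label{condmean}
\E[Y\,|\,b]\gg e^{-4K_1J}=e^Jy_J.
\end{equation}

Let $Y^\flat$ be the part of $Y$ of degree less than $d$ in its chaos expansion with respect to $g$, for fixed $b$. The part of $Y[j]$ of degree $i$ in $g$ has squared norm $\binom ji\sigma^{2i}(1-\sigma^2)^{j-i}\|Y[j]\|_2^2$. The binomial weights with $i\ge d$ add up to at most $\min(1,2^j\sigma^{2d})$. By Lemma \ref{lem_chaos},
\[
\E|Y-Y^\flat|^2\le\sigma^{2d}\sum_{j\ge4}(4\eta_0)^j+\eps^3\le e^{-dJ}+y_J^3.
\]
Hence $\PP(|Y-Y^\flat|>y_J)\le2e^{-J}$.

For fixed $b$, $Y^\flat$ is a real polynomial in $g$ of degree less than $d$, with mean $\E[Y\,|\,b]$. Whenever \eqref{condmean} holds, \eqref{cw} gives $\PP(|Y^\flat|\le2y_J\,|\,b)\ll e^{-J/d}$. Altogether
\[
\PP(Y\le y_J)\ll e^{-J/d}=y_J^\vartheta,\qquad\vartheta:=\frac1{d(4K_1+1)}.
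\]
For $\eps\le y\le y_1$, apply this with the largest $J$ such that $y_J\ge y$. For $y>y_1$ the bound \eqref{smallball} is trivial once $K$ is large.
\end{proof}

\begin{proof}[Proof of \eqref{negmom}]
Put $s:=\vartheta/8$ and $\widetilde Y:=\max(Y,\eps)$. By \eqref{smallball}, $\PP(\widetilde Y\le y)\ll y^\vartheta$ for all $y>0$, and so $\E\widetilde Y^{-4s}\ll1$. Because the expansion of $Y-1$ starts at the fourth chaos, Lemma \ref{lem_chaos} gives
\[
\Var(Y)\le\sum_{j\ge4}(2\eta)^j+\eps^3\ll\eta^4.
\]
Taylor's formula on $[1/2,\infty)$ yields the pointwise bound
\[
\widetilde Y^{-s}\le1-s(Y-1)+8(Y-1)^2+\widetilde Y^{-s}\mathbf 1_{\{Y<1/2\}}.
\]
Take expectations, recalling that $\E Y=1$. By the inequalities of H\"older and Chebyshev, the last term contributes at most $(\E\widetilde Y^{-4s})^{1/4}(4\Var Y)^{3/4}\ll\eta^3$.
\end{proof}

\section{The lower tail: proof of Proposition \ref{prop_tail}}\label{sec_tail}

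Let $\eta\in(0,\eta_0]$ be a constant to be chosen, and put
\begin{equation}\label{kappa}
\kappa:=\frac{c_0\eta^2}{4n^2+8},\qquad\eps:=e^{-\kappa M}.
\end{equation}
We take $M\ge2n$ so large that $\eps^3\le\eta^4$ and $\lambda\ge1/2$. For $0\le k\le N$ define the random probability measure
\[
\nu_k(dU):=\cL_k^{-1}\prod_{i\le k}\phi_\eps(U^*a_i)\,dU,
\]
and set
\[
\mathcal Q_k:=\cL_k^2\,(\nu_k\otimes\nu_k)\{\|U^*V\|>\eta\}.
\]

\begin{lemma}\label{lem_overlap}
For $0\le k\le N$ we have $\E\mathcal Q_k\ll M^{n^2}\eps^8$.
\end{lemma}

\begin{proof}
For independent uniform $U,V\in\V$, the matrix $C=U^*V$ is distributed as an $n\times n$ corner of a Haar unitary matrix of size $M$. Its density on $\{\|C\|<1\}$ is proportional to $D(C)^{M-2n}$ (see e.g.\ \cite[Chapter 3]{For}). The normalizing factor is $\ll M^{n^2}$, because $D^{M-2n}\gg1$ when $\|C\|\le M^{-1/2}$. By \eqref{twopoint},
\[
\E\mathcal Q_k\ll M^{n^2}\sup_{\eta<\|C\|<1}\rho(\lambda C)^kD(C)^{M-2n}.
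\]
For such $C$, the number $D_\lambda:=D(\lambda C)$ satisfies $D(C)\le D_\lambda$ and $\eps^{2n}\le D_\lambda\le e^{-\lambda^2\eta^2}$. Since $k\le2nM$, Proposition \ref{prop_rho} gives
\[
\rho(\lambda C)^kD(C)^{M-2n}\le D_\lambda^{-2n}D_\lambda^{M-k/(2n)}e^{-c_0k\lambda^2\eta^2}\le\eps^{-4n^2}e^{-\lambda^2\eta^2(M-k/(2n)+c_0k)}.
\]
Finally $M-k/(2n)+c_0k\ge2nc_0M\ge4c_0M$ and $\lambda^2\ge1/4$. The right side is therefore at most $\eps^{-4n^2}e^{-c_0\eta^2M}=\eps^8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_tail}]
Let $k_*$ be the first $k\le N$ for which $\cL_k<\eps^{1/400}$ or $\mathcal Q_k>\eps^6$, and let $k_*:=N$ if there is none. This is a stopping time for the sequence $(a_i)$. For $k<k_*$ we have $\cL_k\ge\eps$ and $\mathcal Q_k\le\eps^6$, so $\nu_k$ is $(\eta,\eps^4)$-separated. Conditionally on $a_1,\dots,a_k$, Proposition \ref{prop_one} then applies to
\[
Y_k:=\cL_{k+1}/\cL_k=Y_{\nu_k}(a_{k+1}).
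\]
With $s=\vartheta/8$ and $\Pi:=\prod_{k<k_*}\max(Y_k,\eps)$, successive conditioning and \eqref{negmom} give
\[
\E\,\Pi^{-s}\le(1+K\eta^3)^N\le e^{2nK\eta^3M}.
\]

Suppose that $\cL_N<\eps^{1/400}$. Then either some $\mathcal Q_k$ exceeds $\eps^6$, or $Y_k\le\eps$ for some $k<k_*$, or else $\Pi=\cL_{k_*}<\eps^{1/400}$. We bound these three events by Lemma \ref{lem_overlap}, by \eqref{smallball}, and by Markov's inequality for $\Pi^{-s}$:
\[
\PP\big(\cL_N<\eps^{1/400}\big)\ll M^{n^2+1}\eps^2+M\eps^\vartheta+\exp\Big(-\Big(\frac{s\kappa}{400}-2nK\eta^3\Big)M\Big).
\]
By \eqref{kappa}, $\kappa$ is a fixed multiple of $\eta^2$, while $s$ and $K$ do not depend on $\eta$. We may therefore fix $\eta$ so small that $2nK\eta^3\le s\kappa/800$. All three terms are then exponentially small in $M$.
\end{proof}

\section{From approximate to exact zeros: proof of Proposition \ref{prop_exact}}\label{sec_exact}

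Let $\mathcal T$ be the real vector space of pairs $\theta=(H,B)$, where $H$ is an $n\times n$ Hermitian matrix with $\tr(SH)=0$ and $B\in\C^{n\times(M-n)}$. We equip it with the norm $|\theta|^2=\|H\|_F^2+\|B\|_F^2$. Then
\[
\dim\mathcal T=n^2-1+2n(M-n)=N.
\]
This equality is where the precise value of $N$ is used. The following estimate is proved in Appendix \ref{app}.

\begin{lemma}\label{lem_row}
Let $\xi\sim\mu$ and $w\sim\gamma_{M-n}$ be independent, and define a random linear form on $\mathcal T$ by
\[
\ell(\theta):=\xi^*H\xi+2\re(\xi^*SBw).
\]
Then $\PP(|\ell(\theta)|\le u)\ll u^{1/64}$ for all $u>0$, uniformly over $|\theta|=1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_exact} assuming Lemma \ref{lem_row}]
The event $\cI$ is invariant under a common unitary transformation of the $a_i$. In computing $\E[\cL_N\mathbf 1_\cI]$ from \eqref{defL}, we may therefore take the columns of $U$ to be the first $n$ coordinate vectors. So $\E[\cL_N\mathbf 1_\cI]$ is the probability that the vectors
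\[
\widetilde a_i:=(\zeta_i,w_i),\qquad\zeta_i:=\sqrt\lambda\,\xi_i+\eps g_i\qquad(1\le i\le N)
\]
are $r$-injective, where $\xi_i\sim\mu$, $g_i\sim\gamma_n$ and $w_i\sim\gamma_{M-n}$ are all independent.

For $\theta=(H,B)$ with $|\theta|<1$, the matrix
\[
X_\theta:=\begin{pmatrix}I\\B^*\end{pmatrix}(S+H)\begin{pmatrix}I&B\end{pmatrix}
\]
has exactly $r$ positive and $r$ negative eigenvalues. Injectivity thus fails if the map $\mathcal F:\mathcal T\to\R^N$,
\[
\mathcal F_i(\theta):=\widetilde a_i^*X_\theta\widetilde a_i=(\zeta_i+Bw_i)^*(S+H)(\zeta_i+Bw_i),
\]
has a zero in the open unit ball.

Let $\mathcal D:\mathcal T\to\R^N$ be the linear map whose $i$-th row is the form $\ell$ built from $(\xi_i,w_i)$. Its least singular value is at least $N^{-1/2}\min_id_i$, where $d_i$ is the distance of the $i$-th row from the span of the others. Condition on those $N-1$ rows and choose a unit vector $\theta$ that they all annihilate. Lemma \ref{lem_row} then gives $\PP(d_i\le u)\ll u^{1/64}$. Hence, outside an event of probability $\ll M^2\eps^{1/192}$, the map $\mathcal D$ is invertible with $\|\mathcal D^{-1}\|\le\eps^{-1/3}$. Outside a further event of probability $\ll e^{-M}\le\eps$, all of $|\xi_i|,|g_i|,|w_i|$ are at most $M$.

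Assume that neither event occurs. We have $q(\xi_i)=0$ and $|\zeta_i-\xi_i|\le2M\eps$, and the second derivative of each $\mathcal F_i$ has norm $\ll M^2$ on the unit ball. Therefore
\[
|\mathcal F(0)|\ll M^3\eps,\qquad\|\mathcal F'(\theta)-\mathcal D\|\ll M^3\eps^{1/2}\quad\text{for }|\theta|\le\eps^{1/2}.
\]
As $M^3\eps^{1/6}\to0$, for large $M$ the map $\theta\mapsto\theta-\mathcal D^{-1}\mathcal F(\theta)$ is $\frac12$-Lipschitz on the ball $|\theta|\le\eps^{1/2}$ and moves its center by at most $\eps^{1/2}/2$. It therefore has a fixed point, which is a zero of $\mathcal F$.

We conclude that $\E[\cL_N\mathbf 1_\cI]\ll M^2\eps^{1/192}$, which implies the proposition.
\end{proof}

\appendix

\section{Proof of a technical lemma}\label{app}

\begin{proof}[Proof of Lemma \ref{lem_row}]
Let $\mathcal H$ be the compact set of Hermitian $n\times n$ matrices $G$ with $\|G\|_F\le1$ whose Frobenius distance from the line $\R S$ is at least $1/(2\sqrt n)$. We first show that
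\begin{equation}\label{formsmall}
\PP(|\xi^*G\xi|\le u)\ll u^{1/32}\qquad(G\in\mathcal H,\ 0<u\le1).
\end{equation}
Split $G$ into $r\times r$ blocks and put
\[
f_\pm:=\tfrac12\big(\omega_+^*G_{11}\omega_++\omega_-^*G_{22}\omega_-\big)\pm\re(\omega_+^*G_{12}\omega_-).
\]
Then $\xi^*G\xi=Rf_+$ and $|f_\pm|\le1$. The substitution $\omega_-\mapsto-\omega_-$ exchanges $f_+$ and $f_-$. So if one of them vanished identically, both would. This would force $G_{12}=0$ and $G_{11}=-G_{22}\in\R I$, that is, $G\in\R S$. Thus $f_+$ and $f_-$ are non-zero real analytic functions on a connected product of spheres, and so is $f_+f_-$.

Write $\omega_\pm=g_\pm/|g_\pm|$ with $g=(g_+,g_-)\sim\gamma_n$. Then $f(g):=|g_+|^4|g_-|^4f_+f_-$ is a non-zero polynomial of degree $8$ in $g$, and $|f(g)|\le|g|^8|f_+|$. By compactness of $\mathcal H$, $\E|f(g)|\gg1$. From \eqref{cw} we get
\[
\PP(|f_+|\le u)\le\PP\big(|g|^8>u^{-1/2}\big)+\PP\big(|f(g)|\le u^{1/2}\big)\ll u^{1/16}.
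\]
Since $\PP(R\le\sqrt u)\ll\sqrt u$, this proves \eqref{formsmall}.

Now let $|\theta|=1$; we may assume $u\le1/4$. Given $\xi$, the variable $\ell(\theta)$ is Gaussian with mean $m=\xi^*H\xi$ and variance $\sigma^2=2\,\xi^*SBB^*S\xi$. If $\sigma>0$, its density at a point $y$ is at most $\min(1/\sigma,1/|y-m|)$. Hence $\PP(|\ell(\theta)|\le u\,|\,\xi)\le4\sqrt u$ whenever $\max(|m|,\sigma)\ge\sqrt u$, the case $\sigma=0$ being immediate. It follows that
\[
\PP(|\ell(\theta)|\le u)\le4\sqrt u+\PP\big(|\xi^*H\xi|\le\sqrt u\ \text{ and }\ \xi^*SBB^*S\xi\le\sqrt u\big).
\]
If $\|H\|_F^2\ge1/2$, then $H\in\mathcal H$, because $H$ is orthogonal to $S$. Otherwise $\tr(SBB^*S)\ge1/2$, and $SBB^*S\in\mathcal H$ because $\tr S=0$. In either case \eqref{formsmall} bounds the last probability by $O(u^{1/64})$.
\end{proof}

\end{document}
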